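# Two torsion inequalities for simply connected sets, by averaging over circles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van den Berg and Bucur proved that, for simply connected planar sets, $\lambda(\Omega)\|w_\Omega\|_\infty$ is bounded below by a constant larger than $1$, and $\lambda(\Omega)\|w_\Omega\|_1/|\Omega|$ is bounded above by a constant smaller than $1$. Here $w_\Omega$ is the torsion function and $\lambda(\Omega)$ is the bottom of the Dirichlet spectrum. We give short, elementary proofs of both theorems from Wirtinger's inequality on a circle. The gaps from $1$ improve from about $10^{-16}$ and $3\cdot10^{-13}$ to $1/26000$ and $1/40001$.

## 1. Introduction

Let $\Omega\subset\mathbb R^2$ be non-empty and open, and let
$$\lambda(\Omega)=\inf_{0\ne v\in H_0^1(\Omega)}\frac{\int|\nabla v|^2}{\int v^2}.$$
If $|\Omega|<\infty$, the torsion function $w_\Omega\in H_0^1(\Omega)$ is the solution of $-\Delta w=1$. In general, $w_\Omega$ is the increasing limit of $w_{\Omega\cap B_n}$, where $B_n$ is the open disc of radius $n$ about the origin.

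### Previous results

If $\lambda(\Omega)>0$, then $\lambda(\Omega)\|w_\Omega\|_\infty\ge1$; see [2]. If $|\Omega|<\infty$, Pólya's inequality states that $\lambda(\Omega)\|w_\Omega\|_1\le|\Omega|$. Both inequalities are sharp among all open sets, by [3, 11] and [5] respectively.

Van den Berg and Bucur [4] showed that neither is sharp among simply connected sets. Their main theorem, which disproves a conjecture of Bañuelos and Carroll [1], states that for such sets
$$\lambda(\Omega)\|w_\Omega\|_\infty>1+\eta_1,\qquad 
\eta_1=\frac{3^5(67-44\sqrt2)}{2^{34}\cdot35\,j_0}\max_{c\ge\frac92\log2}\frac{(1-2^{9/2}e^{-c})^7}{c^9},$$
where $j_0$ is the first positive zero of the Bessel function $J_0$. Their second theorem states that
$$\frac{\lambda(\Omega)\|w_\Omega\|_1}{|\Omega|}<1-\eta_2,\qquad
\eta_2=\frac{3^4}{12801\cdot2^{31}\big(1+\frac{\pi+\pi^2}{16}\big)^4}.$$
Numerically, $\eta_1\approx1.4\cdot10^{-16}$ and $\eta_2\approx2.7\cdot10^{-13}$. I know of no other proofs of these theorems, and of no better constants for this class of sets.

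The first proof in [4] combines two estimates for the Green function. One comes from the Riemann mapping theorem and Koebe's theorem, and the other from heat kernel bounds. The resulting boundary estimate for $w_\Omega$ is then integrated over a disc touching the boundary. The second proof uses the conformal estimate, a barrier, two applications of Vitali's covering theorem, and three cases.

### What is new

We use only one consequence of simple connectivity:

> **(C)** If $\Omega$ contains a circle, then it contains the disc bounded by that circle.

Simply connected sets satisfy (C), because a circle that is contractible in $\Omega$ has winding number zero about every point outside $\Omega$.

**Theorem 1.** *Let $\Omega\subset\mathbb R^2$ be a non-empty open set satisfying (C), with $\lambda(\Omega)>0$. Then*
$$\lambda(\Omega)\|w_\Omega\|_\infty\ \ge\ 1+\frac1{26000}.$$

**Theorem 2.** *Let $\Omega\subset\mathbb R^2$ be a non-empty open set satisfying (C), with $|\Omega|<\infty$. Then*
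$$\frac{\lambda(\Omega)\|w_\Omega\|_1}{|\Omega|}\ \le\ \frac{\|w_\Omega\|_1^2}{|\Omega|\,\|w_\Omega\|_2^2}\ <\ 1-\frac1{40001}.$$

These contain both theorems of [4]. They also contain the bound in [4] on the $L^1$–$L^2$ participation ratio and, on dividing one inequality by the other, the bound on the mean-to-max ratio of $w_\Omega$.

The main contribution is the simpler proofs. They use no conformal map, heat kernel, estimate for the Green function of $\Omega$, or covering theorem. Besides the two facts about circular means in Section 2, they need only basic properties of $H_0^1$ and of the first eigenfunction, and the weak maximum principle. No result of [4] is used. Sections 3 and 4 are independent of each other.

### Credit for ideas

Applying Wirtinger's inequality on circles that meet the complement is the idea behind Hayman's proof of the inradius bound for $\lambda$; see [10, Lemma 1] and [6, Section 3]. Using it to force growth of the means of $u^2$ is in the spirit of Carleman's method [8]. That the first eigenfunction has its maximum at distance at least $c\lambda^{-1/2}$ from the boundary was proved by Rachh and Steinerberger [12], using Brownian motion, and quantified in [4]. We reprove it in a few lines. Comparing the eigenfunction with $w_\Omega$ at that point follows [2, 4]. The reduction of Theorem 2 to a variance bound follows [7, 4].

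## 2. Circular means

Functions in $H_0^1(\Omega)$ are extended by zero to $\mathbb R^2=\mathbb C$. Put
$$\delta(x)=\operatorname{dist}(x,\mathbb R^2\setminus\Omega),\qquad 
A_rg(x)=\frac1{2\pi}\int_0^{2\pi}g(x+re^{i\theta})\,d\theta .$$
Since $A_r$ is an average of translations, it is a contraction on $L^1(\mathbb R^2)$ and on $L^2(\mathbb R^2)$.

**The mean value formula.** For $g$ smooth near the closed disc of radius $\rho$ about $x$, integrating the identity $\partial_r(r\,\partial_rA_rg)=rA_r\Delta g$ twice gives
$$A_\rho g(x)=g(x)+\int_0^\rho r\log\frac\rho r\;A_r(\Delta g)(x)\,dr. \tag{1}$$
If $g$ and its distributional Laplacian lie in $L^1(\mathbb R^2)$, and $g$ is smooth near $x$, then (1) still holds for almost every $\rho$. Indeed, the mollifications of $g$ and $\Delta g$ converge in $L^1$ and uniformly near $x$.

Since $\int_0^\rho r\log(\rho/r)\,dr=\rho^2/4$, a solution of $-\Delta w=1$ in $\Omega$ satisfies
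$$w(x)=A_\rho w(x)+\frac{\rho^2}4\qquad\text{if }\rho<\delta(x). \tag{2}$$

Larger circles are handled by the next lemma. It is the only estimate that uses (C).

**Lemma.** *Let $\Omega\neq\mathbb R^2$ satisfy (C), and let $v\in H_0^1(\Omega)$. Then*
$$A_r(v^2)(x)\le4r^2A_r(|\nabla v|^2)(x)\qquad\text{if }r\ge\delta(x). \tag{3}$$
*This holds for almost every such $r$ when $x$ is fixed, and for almost every such $x$ when $r$ is fixed.*

*Proof.* Suppose first that $v\in C_c^\infty(\Omega)$. The closed disc of radius $r$ about $x$ is not contained in $\Omega$. By (C), its boundary circle contains a point $x+re^{i\theta_0}\notin\Omega$. So $h(\theta)=v(x+re^{i\theta})$ vanishes at both ends of $[\theta_0,\theta_0+2\pi]$. Wirtinger's inequality on this interval gives $\int h^2\le4\int (h')^2$. Since $|h'|\le r|\nabla v|$, we obtain (3).

In general, take $v_n\in C_c^\infty(\Omega)$ with $v_n\to v$ in $H^1$. Then $v_n^2\to v^2$ and $|\nabla v_n|^2\to|\nabla v|^2$ in $L^1(\mathbb R^2)$. With either $x$ or $r$ fixed, Fubini's theorem shows that, along a subsequence, both sides of (3) converge almost everywhere in the other variable. ∎

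We will also rescale $\Omega$. Since $\lambda(t\Omega)=t^{-2}\lambda(\Omega)$ and $w_{t\Omega}(tx)=t^2w_\Omega(x)$, both theorems are scale invariant.

## 3. Proof of Theorem 1

The sets $\Omega\cap B_n$ satisfy (C), and $w_{\Omega\cap B_n}\le w_\Omega$. Also $\lambda(\Omega\cap B_n)\to\lambda(\Omega)$, because $C_c^\infty(\Omega)$ is dense in $H_0^1(\Omega)$. We may therefore assume that $\Omega$ is bounded. Rescale so that $\lambda(\Omega)=1$, and write $w=w_\Omega$.

Let $u\in H_0^1(\Omega)$ be a non-negative first eigenfunction, so that $-\Delta u=u$ in $\Omega$. As on any bounded open set, $u$ is bounded and is smooth in $\Omega$ [9, Chapter 8]. Normalise it by $\sup u=1$.

**Step 1. The eigenfunction is not close to $1$ near the boundary.** We claim that
$$u(x)^2\le\frac45+\frac{e^2}2\,\delta(x)^2\qquad\text{for all }x\in\Omega. \tag{4}$$

Testing the equation with $u\varphi\in H_0^1(\Omega)$, where $\varphi\in C_c^\infty(\mathbb R^2)$, shows that
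$$\Delta(u^2)=2|\nabla u|^2-2u^2$$
as distributions on the whole plane. In particular $\Delta(u^2)\in L^1(\mathbb R^2)$, and $\Delta(u^2)\ge2|\nabla u|^2-2$.

Fix $x\in\Omega$ and put
$$\delta=\delta(x),\qquad m(r)=A_r(u^2)(x)\in[0,1],\qquad a=u(x)^2-\tfrac12e^2\delta^2 .$$
Apply (1) to $u^2$, and then use (3). For almost every $\rho\in(\delta,e\delta)$ we get
$$
\begin{aligned}
m(\rho)&\ge u(x)^2-\frac{\rho^2}2+2\int_\delta^\rho r\log\frac\rho r\;A_r(|\nabla u|^2)(x)\,dr\\
&\ge a+\frac12\int_\delta^\rho m(r)\log\frac\rho r\,\frac{dr}r .
\end{aligned}
$$
The last integral is non-negative, so $m\ge a$ almost everywhere on $(\delta,e\delta)$. Inserting this bound back into the integral gives
$$1\ge m(\rho)\ge a\Big(1+\frac14\log^2\frac\rho\delta\Big).$$
Letting $\rho\uparrow e\delta$ yields $a\le4/5$, which is (4).

**Step 2. Average over one circle about the maximum point.** Let $s=1/\sqrt{20}$. By (4), wherever $\delta(x)\le s$ we have
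$$u(x)^2\le\frac45+\frac{e^2}{40}<1.$$
The set $\{x:\delta(x)\ge s\}$ is a compact subset of $\Omega$. Hence $u$ attains its supremum $1$ at some point $q$, and $\delta(q)>s$.

Since $w-u\in H_0^1(\Omega)$ and $-\Delta(w-u)=1-u\ge0$, the weak maximum principle gives $w\ge u$.

On the closed disc of radius $s$ about $q$, the rotational average of $u$ is a smooth radial solution of $-\Delta f=f$ with value $1$ at the centre. Therefore
$$A_su(q)=J_0(s)\ge1-\frac{s^2}4+\frac{s^4}{64}-\frac{s^6}{2304},$$
because the series for $J_0(s)$ is alternating with decreasing terms. Now (2) gives
$$w(q)=A_sw(q)+\frac{s^2}4\ \ge\ A_su(q)+\frac{s^2}4\ \ge\ 1+\frac{s^4}{64}\Big(1-\frac{s^2}{36}\Big).$$
The right-hand side equals $1+\frac1{25600}\cdot\frac{719}{720}$, which exceeds $1+\frac1{26000}$. ∎

## 4. Proof of Theorem 2

Rescale so that $w=w_\Omega$ has mean value $1$ on $\Omega$. For measurable $S\subset\mathbb R^2$, write
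$$\|g\|_S^2=\frac1{|\Omega|}\int_S|g|^2,\qquad\text{and put}\qquad\sigma=\|w-1\|_\Omega .$$
Then $\|w\|_\Omega^2=1+\sigma^2$. Also $\|\nabla w\|_\Omega=1$, because $\int|\nabla w|^2=\int w$. Using $w$ as a test function for $\lambda(\Omega)$, we find
$$\frac{\lambda(\Omega)\|w\|_1}{|\Omega|}=\lambda(\Omega)\le\frac1{1+\sigma^2}=\frac{\|w\|_1^2}{|\Omega|\,\|w\|_2^2}.$$
So it suffices to prove that $\sigma>1/200$.

Let $r=1/4$, and split $\Omega$ into the part near the boundary and the inner part:
$$N=\{x\in\Omega:\delta(x)\le r\},\qquad I=\{x\in\Omega:\delta(x)>r\}.$$

**The set $N$.** By the Cauchy–Schwarz inequality and (3), we have $(A_rw)^2\le4r^2A_r(|\nabla w|^2)$ almost everywhere on $N$. Integrating gives $\|A_rw\|_N\le2r$.

The standard translation estimate $\|w(\cdot+h)-w\|_{\mathbb R^2}\le|h|\,\|\nabla w\|_{\mathbb R^2}$, averaged over $|h|=r$, gives $\|w-A_rw\|_{\mathbb R^2}\le r$. Hence
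$$\|1\|_N\le\|1-w\|_N+\|w-A_rw\|_N+\|A_rw\|_N\le\sigma+3r=\sigma+\tfrac34 .$$

**The set $I$.** Let $g=(w-1)\mathbf 1_\Omega$. By (2), we have $g-A_rg=r^2/4=1/64$ on $I$. Since $A_r$ is a contraction on $L^2(\mathbb R^2)$,
$$\|1\|_I=64\,\|g-A_rg\|_I\le128\,\|g\|_{\mathbb R^2}=128\,\sigma .$$

Combining the two estimates,
$$1=\|1\|_N^2+\|1\|_I^2\le\big(\sigma+\tfrac34\big)^2+(128\,\sigma)^2 .$$
If $\sigma\le1/200$, the right-hand side is at most $0.755^2+0.64^2<0.98$, a contradiction. Thus $\sigma>1/200$. ∎
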